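\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\rounddown}[1]{\lfloor #1\rfloor}
\newcommand{\roundup}[1]{\lceil #1\rceil}

\title[Pencils on weak $\bQ$-Fano threefolds]{Pencils and anti-canonical birationality of weak $\bQ$-Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

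\begin{document}

\begin{abstract}
We prove that a surface moving in a pencil on a terminal weak $\bQ$-Fano $3$-fold has anti-canonical degree at least $1/181$. We deduce that, on every canonical weak $\bQ$-Fano $3$-fold, the map defined by $|-mK|$ has image of dimension at least two for $m\geq 37$ and is birational for $m\geq 52$. M.~Chen and C.~Jiang obtained these bounds on a suitable birational model. Our proof needs neither their change of model nor their enumeration of baskets.
\end{abstract}

\maketitle

\section{\bf Introduction}

The ground field is algebraically closed of characteristic $0$. By the Lefschetz principle we may take it to be $\bC$. Our terminology is that of \cite{KM}.

A {\it canonical} (resp.\ {\it terminal}) {\it weak $\bQ$-Fano $3$-fold} is a normal projective $3$-fold $X$ with canonical (resp.\ terminal) singularities whose anti-canonical divisor is nef and big. We write $\varphi_{-m,X}$, or just $\varphi_{-m}$, for the rational map given by $|-mK_X|$. The boundedness theorem of \cite{KMMT} implies that these maps become birational from some uniform $m$ on, which raises the following problem.

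\begin{prob}
For which $m$ is $\varphi_{-m}$ birational on all canonical weak $\bQ$-Fano $3$-folds? For which $m$ is its image always of dimension at least two?
\end{prob}

\begin{example}[{\cite[List 16.6, No.~95]{IF}}]
On a general hypersurface $X_{66}\subset\bP(1,5,6,22,33)$, the map $\varphi_{-m}$ is birational exactly when $m\geq 33$.
\end{example}

Building on \cite{Che11}, Chen and Jiang \cite{CJ16} proved birationality for $m\geq 97$, and for $m\geq 39$ in the $\bQ$-factorial terminal case of Picard number one. They then obtained the following result.

\begin{thm}[{\cite[Theorems 1.9 and 1.10]{CJ20}}]\label{thm CJ}
Every canonical weak $\bQ$-Fano $3$-fold $V$ is birational to a terminal weak $\bQ$-Fano $3$-fold $X$ on which $\varphi_{-m}$ has image of dimension greater than $1$ for $m\geq 37$ and is birational for $m\geq 52$. Both conclusions also hold on every $K$-Mori fiber space of $V$.
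\end{thm}

The proof in \cite{CJ20} constructs $X$ by two minimal model programs and studies pencils on each type of Mori fiber space. It relies on \cite{CJ16} in Picard number one, and it ends with an examination of several hundred baskets. Later Jiang and Zou \cite{JZ} proved birationality on $V$ itself for $m\geq 59$, again through Mori fiber spaces and a division into cases.

We give a short proof of Theorem \ref{thm CJ}, which shows in addition that the model need not be changed.

\begin{thm}\label{main thm}
For every canonical weak $\bQ$-Fano $3$-fold $V$,
\begin{enumerate}
\item $\dim\overline{\varphi_{-m}(V)}>1$ if $m\geq 37$;
\item $\varphi_{-m,V}$ is birational if $m\geq 52$.
\end{enumerate}
\end{thm}

A few more lines give $m=51$ as well (Remark \ref{rem 51}). The main new ingredient is the following inequality.

\begin{thm}\label{thm degree}
Let $X$ be a terminal weak $\bQ$-Fano $3$-fold, $\pi\colon W\to X$ a resolution, and $S$ a general fiber of a surjective morphism $W\to\bP^1$ with connected fibers. Then
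$$(\pi^*(K_X)^2\cdot S)\geq \frac1{181}.$$
\end{thm}

The idea is to look at the base curves of the pencil. If $S$ has small degree, the Hodge index theorem produces a base curve on which both $-K_X$ and the orbifold canonical divisor have very small degree. As in Hurwitz's bound for automorphism groups of curves, this leaves room for only two orbifold points, and then the denominator of the degree is too small. Once Theorem \ref{thm degree} is known, Theorem \ref{main thm}(1) follows from Riemann--Roch. Theorem \ref{main thm}(2) follows from one application of a Reider-type theorem to a member of a pencil in $|-8K_X|$.

Apart from standard facts, we use Reid's Riemann--Roch formula, the inequality $(-K_X\cdot c_2(X))\geq 0$, the bounds $P_{-8}\geq 2$ and $-K_X^3\geq 1/330$ of \cite{CC}, and the theorem on surfaces just mentioned. The bounds of \cite{CC} were themselves found by studying baskets. They are also assumed in \cite{CJ16, CJ20, JZ}, and we need only their statements. No result proved in those three papers is used.

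Several of our arguments do have antecedents. The restriction argument in Section \ref{sec criterion} is that of \cite[Theorem 5.9]{CJ20} and \cite[Theorem 3.5]{JZ}. Lemma \ref{lem RR} is a variant of the estimate in \cite[Proposition 4.3]{CJ16}. Degrees of moving curves are bounded through their genus and the local indices in \cite[Proposition 5.7]{CJ16}, and a non-uniform lower bound for the degree of $S$ is given in \cite[Lemma 3.3]{JZ}. For $3$-folds of general type, the Hodge index theorem on a general pluricanonical divisor is used to estimate such degrees in \cite{Che14}.

Section \ref{sec pre} states the quoted results and two numerical lemmas. Section \ref{sec GI} proves Theorem \ref{thm degree} and a companion bound for curves. Section \ref{sec criterion} contains the birationality criterion, and Section \ref{sec proof} completes the proofs.

\section*{\bf Notation}

For a terminal weak $\bQ$-Fano $3$-fold $X$ we use the following symbols. Two $\bQ$-divisors are related by $\sim$ if their difference is principal.

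\begin{center}
{\footnotesize
\begin{tabular}{ll}
\hline
$L=-K_X$, \ $v=L^3$ & the anti-canonical divisor and its volume\\
$P_{-m}=h^0(X,mL)$ & the anti-plurigenera\\
$\{(b_i,r_i)\}$ & the Reid basket of $X$\\
$r_X=\lcm\{r_i\}$ & the Cartier index of $K_X$\\
$w(r)=r-1/r$ & the weight of an index $r$\\
$\sigma$, $\delta$ & degrees attached to a pencil, see \eqref{eq sd}\\
\hline
\end{tabular}}
\end{center}

\section{\bf Preliminaries}\label{sec pre}

In Sections \ref{sec pre}--\ref{sec criterion}, $X$ is a terminal weak $\bQ$-Fano $3$-fold. Its singular points are isolated, $L$ is semi-ample by the basepoint-free theorem, and $H^1(W,\OO_W)=H^1(X,\OO_X)=0$ for every resolution $W$ of $X$.

\subsection{Reid's Riemann--Roch formula}

Reid \cite{YPG} attaches to $X$ a finite collection of pairs of coprime integers $(b_i,r_i)$ with $r_i\geq 2$. The Cartier index of $K_X$ at any point is $1$ or one of the $r_i$, and $r_X=\lcm\{r_i\}$. His formula and the Kawamata--Viehweg vanishing theorem give, for $m\geq 1$,
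\begin{equation}\label{eq RR}
P_{-m}=\frac{m(m+1)(2m+1)}{12}\,v+2m+1-\sum_i\sum_{j=1}^m\frac{\overline{jb_i}(r_i-\overline{jb_i})}{2r_i},
\end{equation}
where the bar is the least non-negative residue modulo $r_i$. Taking $m=1$ shows that $r_Xv$ is an integer, so $v\geq 1/r_X$. The inequality $(L\cdot c_2(X))\geq0$ of \cite{KMMT} is equivalent, by \cite[10.3]{YPG}, to
\begin{equation}\label{eq 24}
\sum_i w(r_i)\leq 24.
\end{equation}
In particular $r_i\leq 24$ for all $i$.

\begin{thm}[{\cite[Theorem 1.1]{CC}}]\label{thm CC}
One has $P_{-8}\geq 2$ and $v\geq 1/330$.
\end{thm}

\begin{lem}\label{lem index}
The indices $r_i$ have the following properties.
\begin{enumerate}
\item If $r_i\neq r_j$ and $r_ir_j\geq 100$, then $r_ir_j\leq 143$ and $r_X\leq 330$.
\item If $r_i\geq 18$, then $r_X<r_i^2/3$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $r_i,r_j\geq 5$ and $r_i+r_j\geq 21$. By \eqref{eq 24}, the other indices have total weight at most $24.4-r_i-r_j$. So $r_i+r_j\leq 24$, which gives $r_ir_j\leq 143$. If all other indices equal $2$, then $r_X\leq 286$. The only remaining possibility is a single further index $3$ and $r_i+r_j=21$. Then $r_X\leq 3\cdot 110$.

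(2) The other indices have total weight less than $6.1$. So either there is just one of them and it is at most $6$, or they all lie in $\{2,3\}$, or they all lie in $\{2,4\}$. Their least common multiple is therefore at most $6$. If $r_i\geq 19$, then $r_X\leq 6r_i<r_i^2/3$. If $r_i=18$, then $r_X\leq 90<108$.
\end{proof}

\begin{lem}\label{lem RR}
For all $m\geq 1$,
$$P_{-m}\geq \frac{m(m+1)(2m+1)}{12}\,v-5.$$
In particular, $P_{-m}\geq \frac{475}{2}mv-5>2$ for $m\geq 37$.
\end{lem}

\begin{proof}
Fix a pair $(b,r)$ in the basket and put
$$c(j)=\frac{\overline{j}(r-\overline{j})}{2r}=\frac r8-\frac{(\overline{j}-r/2)^2}{2r}.$$
This function is even and $r$-periodic, it vanishes at $0$, and its mean is $w(r)/12$. Let $k$ be the residue of $2m+1$ modulo $r$. After we remove full periods from $\sum_{j=-m}^m c(jb)$, there remain $k$ terms with distinct residues. The squared distances from $k$ distinct integers to any real number add up to at least $k(k^2-1)/12$. Hence
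\begin{align*}
2\sum_{j=1}^m c(jb)-(2m+1)\frac{w(r)}{12}
&\leq \frac{kr}{8}-\frac{k(k^2-1)}{24r}-\frac{k\,w(r)}{12}\\
&=\frac{k(r^2+3-k^2)}{24r}.
\end{align*}
We claim that the last expression is at most $5w(r)/12$, or equivalently that $(k-10)(r^2-1)\leq k^3-4k$. This is clear for $k\leq 10$. For $k>10$ it follows from $r^2-1\leq 575$ and the AM--GM inequality $k^3\geq 3\cdot14^2k-2\cdot 14^3=588k-5488$.

Thus $\sum_{j=1}^m c(jb)\leq (m+3)w(r)/12$. By \eqref{eq 24}, the double sum in \eqref{eq RR} is at most $2m+6$, which proves the first assertion. The second follows from $38\cdot 75/12=475/2$ and $v\geq 1/330$.
\end{proof}

\subsection{Two results on surfaces}

On a normal projective surface we use Mumford's intersection numbers of Weil divisors. They are computed by numerical pull-back to a resolution, so they satisfy the Hodge index theorem. The next lemma is the adjunction formula, with the usual description of the coefficients of the different.

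\begin{lem}[{see \cite[Definition 2.34, Theorem 3.36]{Kol13}}]\label{lem diff}
Let $\Gamma$ be an irreducible curve on a normal projective surface $T$, and let $\Gamma^\nu$ be its normalization. Then
$$((K_T+\Gamma)\cdot\Gamma)=2g(\Gamma^\nu)-2+\sum_{p\in\Gamma^\nu}d_p,$$
where for each $p$ either $d_p\geq 1$, or $d_p=1-1/n$ for a positive integer $n$ such that $n$ times any Weil divisor on $T$ is Cartier at the image of $p$.
\end{lem}

The second result is a form of Langer's extension \cite{Lan} of Reider's theorem. It is also recorded in \cite[Lemma 3.6]{JZ}.

\begin{thm}[{\cite[Theorem 2.8]{CCCJ}}]\label{thm Reider}
Let $A$ be a nef and big $\bQ$-divisor on a smooth projective surface $S$, and let $\beta\geq 8$ be a real number. Suppose that $A^2>\beta$ and that
$$(A\cdot C)\geq \frac{4}{1+\sqrt{1-8/\beta}}$$
for every irreducible curve $C$ through a very general point of $S$. Then $|K_S+\roundup{A}|$ defines a birational map.
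\end{thm}

\section{\bf Two geometric inequalities}\label{sec GI}

\subsection{The surface attached to a pencil}\label{setting}

Let $\pi\colon W\to X$ be a resolution, $f\colon W\to\bP^1$ a surjective morphism with connected fibers, and $S$ a general fiber of $f$. Write $K_W=\pi^*(K_X)+E$, where $E\geq 0$ is $\pi$-exceptional, and set $L_S=\pi^*(L)|_S$. Since $S|_S\sim 0$,
\begin{equation}\label{eq KS}
K_S+L_S\sim E|_S.
\end{equation}

The $\bQ$-divisor $L_S$ is semi-ample and big. So there is a birational morphism $\psi\colon S\to T$ onto a normal projective surface such that $L_T=\psi_*L_S$ is ample and $L_S=\psi^*L_T$. Put $G=\psi_*(E|_S)$.

The non-integral coefficients of $L_S$ and $E|_S$ occur only on curves lying over singular points of $X$, and $\psi$ contracts these curves. Hence $L_T$ and $G$ are {\it integral} Weil divisors, and
$$K_T+L_T\sim G\geq 0.$$
We shall compare the two numbers
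\begin{equation}\label{eq sd}
\sigma=L_T^2=(\pi^*(K_X)^2\cdot S),\qquad \delta=(L_T\cdot G)=(L_S\cdot (K_S+L_S)).
\end{equation}

\begin{lem}\label{lem basic}
The following statements hold:
\begin{enumerate}
\item $r_X\sigma$ is a positive integer;
\item if $\sigma<1$, then $\delta>0$;
\item $\delta\leq \sigma^2/v$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The divisor $r_XL_S$ is integral, and the fractional part of $L_S$ is $\psi$-exceptional. So $r_X\sigma=(r_XL_S\cdot\rounddown{L_S})\in\ZZ$.

(2) If $\delta=0$, then $G=0$ and $K_T\sim -L_T$. By \eqref{eq KS}, $K_S-\psi^*K_T=E|_S\geq 0$. So $T$ has Du Val singularities, $K_T$ is Cartier, and $\sigma=K_T^2\geq 1$.

(3) Take $k$ large and divisible, and a general $H\in|kL|$. Then $H$ is a smooth surface contained in the smooth locus of $X$, and $K_H\sim(k-1)L|_H$. By Bertini's theorem, $\pi^*(H)|_S\sim kL_S$ is a smooth irreducible curve. It maps birationally onto a curve $Z\subset H$ with $(L\cdot Z)=k\sigma$. Its genus is at most the arithmetic genus of $Z$, so adjunction on $S$ and on $H$ gives
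$$k(\delta-\sigma)+k^2\sigma\leq (k-1)k\sigma+Z^2.$$
Together with the Hodge index theorem on $H$, this yields
$$k\delta\leq Z^2\leq\frac{(L\cdot Z)^2}{(L|_H)^2}=\frac{k\sigma^2}{v}.\qedhere$$
\end{proof}

\subsection{The degree of a moving surface}

\begin{lem}\label{lem Hurwitz}
If $0<\delta<1/99$ and $\delta\leq 2\sigma$, then $\delta\geq 1/143$ and $r_X\leq 330$.
\end{lem}

\begin{proof}
Write $G=\sum a_j\Gamma_j$ with prime divisors $\Gamma_j$ and integers $a_j\geq 1$. By the Hodge index theorem, $G^2\leq\delta^2/\sigma$ and
$$\sum a_j\Gamma_j^2\leq\frac1\sigma\sum a_j(L_T\cdot\Gamma_j)^2\leq\frac{\delta^2}{\sigma}.$$
Since $K_T\sim G-L_T$, we get
$$\sum a_j((K_T+\Gamma_j)\cdot\Gamma_j)=G^2-\delta+\sum a_j\Gamma_j^2\leq\frac{2\delta^2}{\sigma}-\delta\leq 3\delta<\frac1{33}.$$
So some component $\Gamma$ of $G$ satisfies $((K_T+\Gamma)\cdot\Gamma)<1/33$.

The normalization $\Gamma^\nu$ maps to $S$, and hence to both $T$ and $X$. Its image in $X$ is a curve, because $(L_T\cdot\Gamma)>0$. As $X$ is smooth at the generic point of this curve, we may choose the Weil divisor $L$ in its class so that its support does not contain the curve. Then $L$ and $L_T$ pull back to the same $\bQ$-divisor on $\Gamma^\nu$. Let $m_p$ be the denominator of its coefficient at $p$, and put $q=\lcm\{m_p\}$. The degree $(L_T\cdot\Gamma)$ is a positive multiple of $1/q$, so
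\begin{equation}\label{eq q}
\frac1q\leq (L_T\cdot\Gamma)\leq\delta<\frac1{99}.
\end{equation}

Each $m_p$ divides the Cartier index of $L$ at the image of $p$ in $X$. So $m_p$ is $1$ or divides some $r_i$, and in particular $m_p\leq24$. Likewise $m_p$ divides the Cartier index of the Weil divisor $L_T$ at the image of $p$ in $T$. Hence $d_p\geq 1-1/m_p$ in Lemma \ref{lem diff}, and
$$\sum_p\Big(1-\frac1{m_p}\Big)\leq 2+((K_T+\Gamma)\cdot\Gamma)<2+\frac1{33}.$$

Suppose that at least three of the $m_p$ exceed $1$. For each of the collections $(2,3,8)$, $(2,4,5)$, $(3,3,4)$, $(2,2,2,3)$ and $(2,2,2,2,2)$, the sum on the left is at least $2+\frac1{24}$. So the $m_p>1$ form one of
$$(2,2,n)\ \ (n\leq 24),\quad (2,3,n)\ \ (n\leq 7),\quad (2,4,4),\quad (3,3,3),\quad (2,2,2,2).$$
This gives $q\leq 48$, contrary to \eqref{eq q}.

Thus at most two of the $m_p$ exceed $1$, and $q$ divides $\lcm\{r_i,r_j\}$ for some $i$ and $j$. As $q\geq 100$, we have $r_i\neq r_j$ and $r_ir_j\geq 100$. Lemma \ref{lem index}(1) gives $r_X\leq 330$ and $q\leq143$, and \eqref{eq q} gives $\delta\geq 1/143$.
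\end{proof}

\begin{proof}[Proof of Theorem \ref{thm degree}]
Suppose that $\sigma<1/181$. By Lemma \ref{lem basic} and Theorem \ref{thm CC}, $0<\delta\leq 330\sigma^2$. So $\delta<2\sigma$ and $\delta<330/181^2<1/99$. Lemma \ref{lem Hurwitz} now gives $\delta\geq 1/143$ and $r_X\leq 330$.

The positive integer $r_X\sigma$ is therefore less than $2$, so $\sigma=1/r_X\leq v$. But then $\delta\leq\sigma^2/v\leq\sigma<1/181$, a contradiction.
\end{proof}

\subsection{The degree of a moving curve}

We now choose a particular pencil. By Theorem \ref{thm CC}, $8L$ has two linearly independent sections. Resolve the rational map to $\bP^1$ that they define and take the Stein factorization. The base is still $\bP^1$, because $H^1(W,\OO_W)=0$. After further blow-ups we are in the following situation.

\begin{assum}\label{assum}
In the notation of Subsection \ref{setting}, $8\pi^*(L)\sim S+F$ for an effective $\bQ$-divisor $F$ independent of the general fiber $S$, and $\Supp F\cup\Supp\pi^*(L)$ has simple normal crossings.
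\end{assum}

\begin{prop}\label{prop curve}
Under Assumption \ref{assum}, let $C$ be an irreducible curve through a very general point of $S$. Then $(L_S\cdot C)\geq 1/17$. If no $r_i$ equals $17$, then $(L_S\cdot C)\geq 1/16$.
\end{prop}

\begin{proof}
Let $S\to S_0\to T$ be the factorization of $\psi$ through the minimal resolution of $T$, and let $L_0$ be the pull-back of $L_T$ to $S_0$. We first show that
\begin{equation}\label{eq 7}
K_{S_0}+\Delta\sim_{\bQ}7L_0\quad\text{for some $\bQ$-divisor }\Delta\geq0.
\end{equation}
On $X$ we have $K_X+\pi(S)+\pi_*F\sim 7L$, and $\pi(S)$ is not a component of $\pi_*F$. Let $S^\nu$ be the normalization of $\pi(S)$. Only finitely many points of $S^\nu$ lie over singular points of $X$. So adjunction on the smooth locus of $X$ gives $K_{S^\nu}+B\sim 7L|_{S^\nu}$, where $B\geq0$ is the conductor plus the restriction of $\pi_*F$. The morphism $\psi$ contracts every curve contracted by $\pi|_S$, so it factors through $S^\nu$. Pushing forward, we obtain $K_T+B_T\sim 7L_T$ with $B_T\geq 0$. Since $K_{S_0}$ is nef over $T$, the negativity lemma yields \eqref{eq 7}.

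Put $\zeta=(L_S\cdot C)$ and suppose that $\zeta<1/16$. There are only countably many curves of negative self-intersection on $S$, so we may assume that $C^2\geq0$ and $C\not\subset\Supp E$. In particular $\zeta>0$. Let $C_0$ be the image of $C$ in $S_0$. By the Hodge index theorem and Theorem \ref{thm degree},
$$0\leq C^2\leq C_0^2\leq\frac{\zeta^2}{\sigma}<\frac{181}{256}.$$
Hence $C^2=C_0^2=0$, so $C_0$ is nef and $S\to S_0$ is an isomorphism near $C$. By \eqref{eq KS} and \eqref{eq 7},
$$-1<(E\cdot C)-\zeta=(K_S\cdot C)=7\zeta-(\Delta\cdot C_0)<1.$$
The integer $(K_S\cdot C)$ is therefore zero, which means that
$$(E\cdot C)=\zeta\qquad\text{and}\qquad(\Delta\cdot C_0)=7\zeta<\frac12.$$

Each coefficient of $E$ is an integer or a multiple of some $1/r_i$. So the first equality writes $\zeta$ as a sum of terms of the form $1$ or $1/r_i$, with repetitions allowed. Each term is at least $1/24$, so there is only one. Thus $\zeta=1/r_i$ for some $r_i\geq 17$.

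As $L_T$ is integral and $\zeta\notin\ZZ$, the curve $C_0$ meets a curve $R\subset S_0$ which is exceptional over $T$. Put $e=-R^2$, and let $a$ be the coefficient of $R$ in $\Delta$. Then
$$e-2\leq (K_{S_0}\cdot R)=-(\Delta\cdot R)\leq ae\qquad\text{and}\qquad a\leq(\Delta\cdot C_0)<\frac12,$$
so $e\leq 3$. The Hodge index theorem, applied to $L_0$ and $C_0+\frac1eR$, gives
$$\frac{\zeta^2}{\sigma}\geq\Big(C_0+\frac1eR\Big)^2\geq\frac1e\geq\frac13.$$
Hence $r_X\geq 1/\sigma\geq r_i^2/3$ by Lemma \ref{lem basic}(1). Lemma \ref{lem index}(2) now forces $r_i=17$, so $\zeta=1/17$.
\end{proof}

\section{\bf A criterion for birationality}\label{sec criterion}

\begin{prop}[{cf.\ \cite[Theorem 5.9]{CJ20}, \cite[Theorem 3.5]{JZ}}]\label{prop criterion}
Under Assumption \ref{assum}, suppose that $(L_S\cdot C)\geq\zeta_0$ for all irreducible curves $C$ through a very general point of $S$. Let $m\geq45$ be an integer and $\beta\geq8$ a real number such that
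$$(m-7)^2\sigma>\beta\qquad\text{and}\qquad (m-7)\zeta_0\geq\frac{4}{1+\sqrt{1-8/\beta}}.$$
Then $\varphi_{-m,X}$ is birational.
\end{prop}

\begin{proof}
The system $|8L|$ contains the pencil $\pi_*|S|$ plus a fixed divisor, and $P_{-(m-8)}>0$ by Lemma \ref{lem RR}. So $f$ factors rationally through $\varphi_{-m}\circ\pi$. It is therefore enough to show that $\varphi_{-m}\circ\pi$ is birational on a general fiber $S$.

Fix another fiber $S'$ and put
$$N=(m+1)\pi^*(L)-F-S'\sim(m-7)\pi^*(L),\qquad D=K_W+\roundup{N}+S'.$$
Since $\pi_*D\leq K_X+(m+1)L=mL$, we have $H^0(W,D)\subset H^0(X,mL)$. By the Kawamata--Viehweg vanishing theorem, $H^1(W,K_W+\roundup N)=0$. So the restriction map
$$H^0(W,D)\longrightarrow H^0(S,K_S+\roundup{N}|_S)$$
is surjective. Finally, $\roundup N|_S\geq\roundup{N|_S}$ and $N|_S\equiv(m-7)L_S$, and $|K_S+\roundup{N|_S}|$ defines a birational map by Theorem \ref{thm Reider}.
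\end{proof}

\section{\bf Proof of the main theorems}\label{sec proof}

\subsection{Proof of Theorem \ref{main thm}}

Let $X\to V$ be a $\bQ$-factorial terminalization \cite[Theorems 6.23 and 6.25]{KM}. It is crepant, so $X$ is a terminal weak $\bQ$-Fano $3$-fold and $H^0(X,-mK_X)=H^0(V,-mK_V)$ for all $m\geq 0$. Thus it suffices to treat $X$.

(1) Let $m\geq37$. By Lemma \ref{lem RR}, $P_{-m}\geq2$. Suppose that the image of $\varphi_{-m}$ is a curve. Resolving $\varphi_{-m}$ and taking the Stein factorization, we obtain $f\colon W\to\bP^1$ as in Subsection \ref{setting}, such that $m\pi^*(L)-(P_{-m}-1)S$ is linearly equivalent to an effective $\bQ$-divisor. Intersecting with $\pi^*(L)^2$ gives $(P_{-m}-1)\sigma\leq mv$. By Lemma \ref{lem RR} and Theorem \ref{thm degree},
$$\frac{475}{2}mv-6\leq P_{-m}-1\leq 181\,mv.$$
So $mv\leq 12/113$. This contradicts $mv\geq 37/330>12/113$.

(2) Let $m\geq52$, and choose a pencil as in Assumption \ref{assum}. We have $\sigma\geq1/181$ by Theorem \ref{thm degree}, and we may take $\zeta_0=1/17$ by Proposition \ref{prop curve}. Since
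$$\frac{45^2}{181}>11\qquad\text{and}\qquad\frac{45}{17}>2.64>\frac{4}{1+\sqrt{3/11}},$$
Proposition \ref{prop criterion} applies with $\beta=11$. \qed

\subsection{Proof of Theorem \ref{thm CJ}}

Let $X$ be any terminalization of $V$. By Theorem \ref{main thm} it has the two required properties.

By its definition in \cite{CJ20}, a $K$-Mori fiber space $Y$ of $V$ is the target of a birational map $X\dashrightarrow Y$ from a terminalization which extracts no divisor. Pushing divisors forward gives an inclusion $H^0(X,-mK_X)\subset H^0(Y,-mK_Y)$ inside the common function field. So $\varphi_{-m,X}$ factors through $\varphi_{-m,Y}$, and both properties pass from $X$ to $Y$. \qed

\begin{remark}\label{rem 51}
The map $\varphi_{-51,V}$ is birational too, so the possible exception left in \cite[Remark 1.14]{CJ20} does not occur. Keep the notation of the proof of Theorem \ref{main thm}(2).

If no $r_i$ equals $17$, Proposition \ref{prop criterion} applies with $\zeta_0=1/16$ and $\beta=32/3$, because $44^2/181>32/3$ and $44/16>8/3$.

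If some $r_i$ equals $17$, the other indices have total weight less than $7.1$. Their least common multiple is then at most $12$, so $r_X\leq204$. If $\sigma<1/143$, Lemma \ref{lem basic} gives $\sigma=1/r_X\leq v$ and $0<\delta\leq\sigma$, contrary to Lemma \ref{lem Hurwitz}. So $\sigma\geq 1/143$. Now Proposition \ref{prop criterion} applies with $\zeta_0=1/17$ and $\beta=25/2$, because $44^2/143>25/2$ and $44/17>5/2$.
\end{remark}

\end{document}
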